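\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof (of #1).}}{$\qed$\par\bigskip}

\begin{document}

\title{Directed graphs and the abundance of simple left braces with
abelian multiplicative Sylow subgroups\thanks{{\em 2020 MSC:} Primary
16T25, 20D10, 20E22.
\newline {\em Keywords:} Yang-Baxter equation, brace, simple,
asymmetric product, directed graph, $A$-group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Finite simple left braces play a basic role in the theory of
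involutive set-theoretic solutions of the Yang-Baxter equation.
Ced\'o, Jespers and Okni\'nski proved that, for any two or more
distinct primes, every product of sufficiently high powers of these
primes is the order of a simple left brace whose multiplicative group
is metabelian and has abelian Sylow subgroups. We give a short,
self-contained proof of their theorem. A left brace is attached to a
directed graph with vertices labelled by primes, and it is simple if
the graph is strongly connected. The required order is then obtained
by choosing the numbers of vertices and arrows.
\end{abstract}

\section{Introduction}

The study of set-theoretic solutions of the Yang-Baxter equation was
proposed by Drinfeld \cite{drinfeld}. For the involutive
non-degenerate solutions, the main algebraic tool is due to Rump
\cite{Rump}: a left brace is an abelian group $(B,+)$ carrying a second
group operation $\cdot$ such that $a\cdot(c+c')+a=a\cdot c+a\cdot c'$
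for all $a,c,c'\in B$. Since all finite solutions of this kind can be
recovered from finite left braces \cite{BCJ}, one would like to know
the finite simple left braces and, to begin with, their orders.

The first examples of non-prime order were found by Bachiller
\cite{B3}. Further families were obtained in \cite{BCJO} from matched
products, and in \cite{BCJO2} from the asymmetric product of Catino,
Colazzo and Stefanelli \cite{CCS}. Ced\'o, Jespers and Okni\'nski then
showed that sufficiently large exponents can be prescribed freely
\cite[Theorem~1.1]{CJO}. Our purpose is to give a simpler proof of
their result, which reads as follows.

\begin{theorem}\label{MainResult}
Given distinct primes $p_1,\dots,p_n$, with $n>1$, one can find
positive integers $l_1,\dots,l_n$ with the following property. Whenever
$m_1,\dots,m_n$ are integers with $m_i\geq l_i$ for all $i$, the number
$p_1^{m_1}\cdots p_n^{m_n}$ is the order of a simple left brace whose
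multiplicative group is metabelian and has abelian Sylow subgroups.
\end{theorem}

We know of no proof other than the original one. In particular, the
later constructions in \cite{CJO21} and \cite{Damele} only give
exponents of special forms. The proof in \cite[Section~3]{CJO} uses an
asymmetric product built from companion matrices and hyperbolic forms.
Both the bilinear map and the action involve a distinguished
coordinate, and simplicity is established, after a reduction to one
Sylow subgroup, through four claims and two further cases.

The closest work to ours is the more symmetric family of
\cite[Section~6]{CJO}, which, as its authors point out, does not
suffice for Theorem~\ref{MainResult}. Our observation is that this
family comes from a particular directed graph, and that any strongly
connected graph, with multiple arrows allowed, can be used instead
(see Remark~\ref{compare}). The numbers of arrows then become free
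parameters, so every large exponent is reached without distinguished
coordinates, and the case analysis disappears: an ideal just spreads
along the arrows. Moreover, we replace the matrices by translations of
functions with sum zero. Both properties of these functions needed for
simplicity follow from one fact, that a nonzero function with sum zero
is not constant.

Several ingredients are borrowed. Our braces are asymmetric products in
the sense of \cite{CCS}. The idea of enlarging an ideal by using the
bilinear map and the action in turn appears in
\cite{BCJO2,CJO,CJO21}. The functions with sum zero form the classical
deleted permutation module, which is used, in polynomial form and for
special pairs of primes, in \cite[Section~5.3]{BCJO2}. An oriented
graph of actions is used in \cite[Section~2]{BCJO} to decide the
simplicity of iterated matched products of left braces that are already
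simple. Our proof does not rely on any result of these papers.

In Section~\ref{braces} we define the left brace of a labelled graph.
Section~\ref{main} contains the simplicity criterion and the proof of
Theorem~\ref{MainResult}. In Section~\ref{bounds}, which is not needed
for that proof, we compare the construction and the bounds with those
of \cite{CJO}.

\section{Left braces associated to labelled graphs}\label{braces}

We first fix the terminology. For elements $a,c$ of a left brace $B$,
put $\lambda_a(c)=ac-a$. The identity that defines a left brace says
exactly that every map $\lambda_a$ is additive. An ideal of $B$ is an
additive subgroup that is also a normal subgroup of $(B,\cdot)$ and is
invariant under all the maps $\lambda_a$. One calls $B$ simple if it
has exactly two ideals, $0$ and $B$.

By a {\em labelled graph} we mean a finite directed graph $\Gamma$ with
at least one arrow, together with a prime $p(v)$ for each vertex $v$,
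such that $p(u)\neq p(v)$ for every arrow $u\to v$. Multiple arrows are
allowed, and several vertices may have the same label. The graph is
strongly connected if there is a directed path from any vertex to any
other.

Let $\Gamma$ be a labelled graph. To a vertex $v$ and to an arrow
$e\colon u\to v$ we attach the abelian groups
$$S_v=\Z/(p(v)),\qquad
T_e=\Big\{f\colon S_u\longrightarrow S_v\ \Big|\ \sum_{x\in S_u}f(x)=0\Big\}.$$
Thus $|T_e|=p(v)^{p(u)-1}$. Since $|S_u|=p(u)$ is invertible in the
field $S_v$,
\begin{equation}\label{constant}
\text{the only constant function in $T_e$ is $0$.}
\end{equation}

Let $S=\bigoplus_v S_v$ and $T=\bigoplus_e T_e$, and write $s_v$ and
$t_e$ for the components of $s\in S$ and $t\in T$. We define a
homomorphism $\alpha\colon S\longrightarrow\Aut(T)$ and a symmetric
bi-additive map $b\colon T\times T\longrightarrow S$ by
$$\alpha_s(t)_e(x)=t_e(x+s_u)\quad\text{for }e\colon u\to v,\qquad
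b(t,t')=\sum_{e\colon u\to v}\ \sum_{x\in S_u}t_e(x)t'_e(x).$$
Here the outer sum runs over all arrows, and the term of
$e\colon u\to v$ lies in $S_v\subseteq S$. So the group at the tail of
$e$ acts on $T_e$ by translations, and the group at the head of $e$
receives the dot product of $T_e$. A translation only permutes the
terms of a dot product, whence
\begin{equation}\label{invariant}
b(\alpha_s(t),\alpha_s(t'))=b(t,t').
\end{equation}
Let $B(\Gamma)$ be the set $T\times S$ with the operations
\begin{align*}
(t,s)+(t',s')&=(t+t',\ s+s'+b(t,t')),\\
(t,s)\cdot(t',s')&=(t+\alpha_s(t'),\ s+s').
\end{align*}
This is an asymmetric product \cite{CCS}; we check the axioms directly.

\begin{proposition}\label{brace}
$B(\Gamma)$ is a left brace of order
\begin{equation}\label{order}
\prod_{v}p(v)\prod_{e\colon u\to v}p(v)^{p(u)-1}.
\end{equation}
Its multiplicative group is metabelian and has abelian Sylow subgroups.
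\end{proposition}

\begin{proof}
The order is clear. The addition is commutative and associative because
$b$ is symmetric and bi-additive. Its neutral element is $(0,0)$, and
$-(t,s)=(-t,b(t,t)-s)$. The multiplication is that of the semidirect
product $T\rtimes_\alpha S$, which is metabelian. The definitions give
\begin{equation}\label{lambda}
\lambda_{(t,s)}(t',s')=(\alpha_s(t'),\ s'-b(t,\alpha_s(t'))).
\end{equation}
This map sends $(t_1,s_1)+(t_2,s_2)$ to
$$(\alpha_s(t_1+t_2),\ s_1+s_2+b(t_1,t_2)-b(t,\alpha_s(t_1+t_2))),$$
which by (\ref{invariant}) is the sum of the images of $(t_1,s_1)$ and
$(t_2,s_2)$. Hence $B(\Gamma)$ is a left brace.

Let $p$ be a prime. The Sylow $p$-subgroup of $S$ is the sum of the
$S_v$ with $p(v)=p$, and that of $T$ is the sum of the $T_e$ with $e$
ending at a vertex labelled $p$. No such arrow starts at a vertex
labelled $p$, so the former group acts trivially on the latter. Their
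product is therefore an abelian Sylow $p$-subgroup of
$T\rtimes_\alpha S$.
\end{proof}

\section{Simplicity and the main result}\label{main}

We identify $T$ and $S$ with the subgroups $T\times\{0\}$ and
$\{0\}\times S$ of the multiplicative group of $B(\Gamma)$. This group
is then generated by all the $T_e$ and $S_v$.

\begin{theorem}\label{simple}
If the labelled graph $\Gamma$ is strongly connected, then the left
brace $B(\Gamma)$ is simple.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero ideal. For $a=(t,s)\in I$ and $c=(f,0)$, with
$f\in T$, the normality of $I$ and formula (\ref{lambda}) give
\begin{equation}\label{two}
aca^{-1}c^{-1}=(\alpha_s(f)-f,\,0)\in I,\qquad
(\lambda_c(a))^{-1}a=(0,\,b(f,t))\in I.
\end{equation}
We claim that, for every $(t,s)\in I$ and every arrow $e\colon u\to v$,
\begin{itemize}
\item[(i)] if $s_u\neq0$, then $T_e\subseteq I$;
\item[(ii)] if $t_e\neq0$, then $S_v\subseteq I$.
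\end{itemize}

Suppose that $s_u\neq 0$. Then $s_u$ generates $S_u$, so a function in
$T_e$ fixed by $\alpha_s$ is constant, and hence zero by
(\ref{constant}). Thus $\alpha_s-\id$ is injective on the finite group
$T_e$ and maps it onto itself. Now (i) follows from (\ref{two}).

Suppose that $t_e\neq0$. By (\ref{constant}), $t_e(x)\neq t_e(y)$ for
some $x,y\in S_u$. Let $f\in T_e$ take the value $1$ at $x$, $-1$ at $y$
and $0$ elsewhere. Then $b(f,t)=t_e(x)-t_e(y)$ generates $S_v$, and
(ii) follows from (\ref{two}).

A nonzero element of $I$ has a nonzero component, and every vertex is
the tail of an arrow. So (i) and (ii) show that $I$ contains some
$S_w$. They also show that if $I$ contains $S_u$, then it contains $T_e$
and $S_v$ for every arrow $e\colon u\to v$. Since every vertex can be
reached from $w$, the ideal $I$ contains all the $S_v$ and all the
$T_e$. Therefore $I=B(\Gamma)$.
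\end{proof}

It remains to choose the graph.
\bigskip

\begin{proofof}{Theorem~\ref{MainResult}}
We read the index $i$ modulo $n$, and put
\begin{equation}\label{li}
d_i=p_{i-1}-1,\qquad d=\max\{d_1,\dots,d_n\},\qquad l_i=d\,d_i+1.
\end{equation}
Given $m_i\geq l_i$, write $m_i=k_id_i+r_i$ with $1\leq r_i\leq d_i$.
Then $r_i\leq d\leq k_i$.

Take disjoint sets of vertices $V_1,\dots,V_n$, with $|V_i|=r_i$, and
label the vertices in $V_i$ by $p_i$. As $1\leq r_i\leq d$, we can list
all the elements of $V_i$, possibly with repetitions, as
$v_{i,1},\dots,v_{i,d}$. Draw a new arrow for each step of the closed
walk
$$v_{1,1}\to\cdots\to v_{n,1}\to v_{1,2}\to\cdots\to v_{n,2}\to\cdots\to
v_{1,d}\to\cdots\to v_{n,d}\to v_{1,1}.$$
For each $i$ this gives $d$ arrows from $V_{i-1}$ to $V_i$; add $k_i-d$
more such arrows arbitrarily. Since $p_{i-1}\neq p_i$, we obtain a
labelled graph $\Gamma$. It is strongly connected, because the walk
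visits every vertex. By (\ref{order}),
$$|B(\Gamma)|=\prod_{i=1}^n p_i^{\,r_i+k_id_i}=p_1^{m_1}\cdots p_n^{m_n},$$
and $B(\Gamma)$ has the required properties by Proposition~\ref{brace}
and Theorem~\ref{simple}.
\end{proofof}

\section{Comments on the construction and the bounds}\label{bounds}

We begin by making precise the relation with the earlier construction.

\begin{remark}\label{compare}{\rm
For an arrow $e\colon u\to v$, one may replace $T_e$ by any nonzero
finite $S_v$-vector space with a non-singular symmetric bilinear form,
on which $S_u$ acts by isometries with no nonzero fixed vector. Indeed,
the last condition gives (i) and non-singularity gives (ii). In this
generality, the simple left braces of \cite[Section~6]{CJO} come from
the graph with exactly one arrow from each vertex of $V_{i-1}$ to each
vertex of $V_i$. That choice forces $k_i=r_{i-1}r_i$, whereas the proof
above lets $k_i$ vary independently of the numbers of vertices.}
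\end{remark}

By (\ref{li}), it is enough in Theorem~\ref{MainResult} that all the
exponents exceed $(P-1)^2$, where $P$ is the largest of the primes. The
bounds in \cite[Theorem~4.6]{CJO} use orthogonal spaces of least
dimension, and for some primes they are smaller than (\ref{li}). On the
other hand, changing the graph gives orders that the construction of
\cite[Section~3]{CJO} cannot reach. There, an exponent $2$ at $p_i$
requires an isometry of order $p_{i-1}$ of a line, so that $p_{i-1}=2$.
Hence at most one exponent equals $2$. The next result has no such
restriction.

\begin{proposition}\label{even}
Let $n\geq3$ and $p_1=2$. Then Theorem~\ref{MainResult} holds with
$$l_1=(p_2-1)^2+1+\sum_{i=3}^n(p_i-1),\qquad l_2=p_2,\qquad
l_3=\dots=l_n=2.$$
\end{proposition}

\begin{proof}
Let $m_i\geq l_i$ for all $i$, and put $m=m_1-\sum_{i=3}^n(p_i-1)$. For
the two primes $2$ and $p_2$, the bounds (\ref{li}) are $(p_2-1)^2+1$
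and $p_2$. So there is a strongly connected labelled graph whose left
brace has order $2^mp_2^{m_2}$. Fix a vertex $v$ of this graph with
label $2$. For each $i\geq3$, add a vertex $w_i$ with label $p_i$, one
arrow $w_i\to v$ and $m_i-1\geq1$ arrows $v\to w_i$. The graph stays
strongly connected and, by (\ref{order}), the order of its left brace
is multiplied by $2^{p_i-1}p_i^{m_i}$. The assertion now follows from
Proposition~\ref{brace} and Theorem~\ref{simple}.
\end{proof}

The values $l_3=\dots=l_n=2$ cannot be lowered: by
\cite[Remark~2.4]{CJO}, no nontrivial Sylow subgroup of the
multiplicative group of a left brace as in Theorem~\ref{MainResult} is
cyclic.

\end{document}
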